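\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\dom}{\mathscr{D}(\phi)}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\tC}{\widetilde{\mathsf{C}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
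\newcommand{\dfc}{\mathsf{d}}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\parag}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Evolution variational inequalities with almost symmetric costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gradient flows, evolution variational inequality, general costs, Bregman divergence, splitting schemes, Osgood condition, error estimates}
\subjclass[2020]{49J40, 37L05, 65J08}

\begin{document}

\begin{abstract}
Aubin-Frankowski, Sodini, and Stefanelli obtained gradient flows with a general cost $c$ as limits of splitting schemes, assuming either compactness or the symmetry of $c$. We prove that symmetry can be relaxed to $c(y,x)\le(1+\omega(\sqrt{c(x,y)}))\,c(x,y)$ if and only if the modulus $\omega$ satisfies Osgood's condition. In that case the flow exists, is unique, and is the limit of the scheme along arbitrary partitions. This requires no compactness, no continuity of the cost, no lower bound on the energy, and no sign for the convexity constants. For every other modulus, existence and uniqueness can both fail. For Lipschitz moduli we also find the exact order of the error, for every datum of finite energy, of implicit schemes and of splitting schemes with a relatively smooth explicit part. The error in cost is $O(\tau^2)$ precisely when the datum has finite slope.
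\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\parag{Context}
Let $X$ be a set, $c:X\times X\to[0,+\infty)$ a cost vanishing exactly on the diagonal, and $\phi:X\to(-\infty,+\infty]$ an energy with domain $\dom$. Extending the metric theory of \cite{AGS,MS}, the paper \cite{ASS} defines the gradient flow of $\phi$ with respect to $c$ through the Evolution Variational Inequality (EVI)
\begin{equation}\label{eq:intro-evi}
\frac{\mathrm d^+}{\mathrm dt}c(x,u_t)+\lambda c(x,u_t)\le\phi(x)-\phi(u_t)\qquad\forall\,t>0,\ x\in\dom .
\end{equation}
Its main result, \cite[Theorem 3.7]{ASS}, constructs solutions for $\phi=f+g$ by a scheme that is explicit in $f$ and implicit in $g$. The scheme is subject to cross-convexity conditions with constants $\lambda_f,\lambda_g$. It is further assumed that $\lambda_f,\lambda_g\ge0$, that $\phi$ is bounded below, that $c$ is continuous, and that either (a) $c$ is symmetric and a completeness property holds, or (b) the sublevels of $\phi$ are sequentially compact. In case (a) the piecewise constant interpolant $\bar x$ of the scheme with step $\tau$ satisfies
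\begin{equation}\label{eq:intro-old}
c(\bar x_t,u_t)\le2\tau\,(\phi(x_0)-\inf\phi).
\end{equation}
In case (b) one gets a convergent subsequence, but neither uniqueness nor a rate.

Two questions arise. Bregman divergences, one of the motivations of the theory, are rarely symmetric: how much symmetry is needed? Moreover, for $c=d^2/2$ and data of finite slope the implicit scheme has error $O(\tau^2)$ in cost \cite[Theorem 4.0.4]{AGS}: does this survive the loss of the triangle inequality?

\parag{Main contributions}
We measure the asymmetry of $c$ by a bounded concave modulus $\omega$, requiring
\begin{equation}\label{eq:sym}\tag{Sym}
c(y,x)\le\Big(1+\omega\big(\sqrt{c(x,y)}\big)\Big)\,c(x,y)\qquad\forall\,x,y\in X .
\end{equation}
This condition involves only two points, and it is not supplemented by any form of the triangle inequality. Initial data have finite energy throughout. We prove the following.
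\begin{enumerate}
\item \emph{Well-posedness} (Theorem \ref{thm:main}). If $\int_0^1\mathrm dr/\omega(r)=+\infty$, then \eqref{eq:sym} can replace symmetry in case (a). The solution exists, is unique and stable, and is the limit of the scheme along arbitrary partitions, with an error estimate. The constants $\lambda_f,\lambda_g$ are arbitrary real numbers, $\phi$ may be unbounded below, and $c$ is only lower semicontinuous.
\item \emph{Exact order of the error} (Theorem \ref{thm:rate}). Let $\omega$ be Lipschitz, and let $f$ vanish or be smooth relative to $c$. Then, for every initial datum,
\[
\sup_{0\le t\le T}c(\bar x_t,u_t)\ \asymp\ \sup_{0\le t<\tau}c(x_0,u_t).
\]
The right-hand side is the error made before the first step is taken. It is always $o(\tau)$, and it is $O(\tau^2)$ if and only if $x_0$ has finite slope.
\item \emph{Sharpness} (Theorem \ref{thm:sharp}). For every modulus with $\int_0^1\mathrm dr/\omega(r)<+\infty$, existence and uniqueness can both fail, with all the other hypotheses of case (a) in force. In particular, for bounds of the form $|c(x,y)-c(y,x)|\le C\,c(x,y)^p$ near the diagonal, the threshold is $p=3/2$. The smoothness of $f$ cannot be dropped from (2) either (Example \ref{ex:rate}).
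\end{enumerate}
Two classes of costs illustrate condition \eqref{eq:sym}.

\begin{example}[Symmetric costs]
Squared distances and Sinkhorn divergences satisfy \eqref{eq:sym} with $\omega=0$. Results (1) and (2) improve on \cite[Theorem 3.7]{ASS} already for symmetric costs.
\end{example}

\begin{example}[Bregman divergences]\label{ex:bregman}
Let $X$ be a Hilbert space, and let $\psi\in C^2(X)$ have a bounded and uniformly positive definite Hessian with concave modulus of continuity $\omega_\psi$. For $c(x,y)=\psi(x)-\psi(y)-\langle\nabla\psi(y),x-y\rangle$ and $v=x-y$, Taylor's formula gives
\[
c(y,x)-c(x,y)=\int_0^1(2s-1)\,\nabla^2\psi(y+sv)[v,v]\de s\le\omega_\psi(|v|)\,|v|^2 .
\]
Hence \eqref{eq:sym} holds with a multiple of $\omega_\psi$.
\end{example}

Our results do not replace case (b) for costs that are far from symmetric. For instance, the Kullback--Leibler divergence is covered on finite sets (Remark \ref{rem:local}), but not on general measure spaces.

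\parag{Related work}
The scheme and the notion of cross-convexity come from \cite{LA}. The setting, the discrete EVI, and the contraction property for symmetric costs are in \cite{ASS}. For $f=0$, \cite[Theorem 3.20]{ASS} also allows one to add to a symmetric cost a term obeying the triangle inequality, a hypothesis of a different kind from \eqref{eq:sym}. Curves of maximal slope for asymmetric distances are studied in \cite{OZ}.

Optimal error estimates for the implicit scheme are known in Hilbert spaces \cite{Rulla,NSV} and in metric spaces \cite[Chapter 4]{AGS}. Recent generation results for EVIs include \cite{CHS,Laschos}, and a metric splitting scheme is analysed in \cite{CM}. All of these concern squared distances. Osgood's condition appears in \cite{Craig}, where it is imposed on the modulus of convexity of the energy. The regularity of the Hessian in Example \ref{ex:bregman} is akin to the third-derivative bounds used for uniqueness in rate-independent systems \cite{MT}.

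We use two classical devices. The first is the doubling of the time variable \cite{Kruzhkov,CE}, applied to error estimates in \cite{NS,CHS}. The second is the interpolation of the values of the cost between consecutive iterates \cite[Section 4.1]{AGS}. To these we add an induction on the width of the doubling strip, which absorbs the asymmetry. For the exact order, the flows issuing from the iterates take the place of the triangle inequality.

\parag{Plan of the paper}
Section \ref{sec:evi} introduces EVI solutions and proves a comparison principle. In Section \ref{sec:scheme} we define the scheme and state the main theorems. Well-posedness is proved in Section \ref{sec:existence}, and the exact order in Section \ref{sec:rate}. Section \ref{sec:sharp} contains the counterexamples.

\section{Evolution Variational Inequalities with almost symmetric costs}\label{sec:evi}

\parag{Basic notation}
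We set $E_\lambda(t)=\int_0^te^{\lambda r}\de r$. A \emph{modulus} is a bounded, continuous, concave, non-decreasing function $\omega:[0,+\infty)\to[0,+\infty)$ with $\omega(0)=0$. It satisfies $\omega(Ar)\le A\omega(r)$ for $A\ge1$. It is an \emph{Osgood modulus} if $\int_0^1\mathrm dr/\omega(r)=+\infty$, which includes $\omega=0$.

For $\eps>0$, let $\Omega_s(\eps)$ be the value at time $s\ge0$ of the solution of
\[
r'=r+\omega(r),\qquad r(0)=\eps,
\]
and put $\Omega_s(0)=0$. Since $\Omega_s(\eps)\ge e^s\eps$, constants can be absorbed into the index:
\begin{equation}\label{eq:absorb}
A\,\Omega_s(A\eps)\le\Omega_{s+2\log A}(\eps)\qquad\forall\,A\ge1 .
\end{equation}
If $\omega$ is Osgood, then $\int_0^1\mathrm dr/(r+\omega(r))=+\infty$, because either $\omega=0$ or $r\le\omega(r)/\omega(1)$ on $[0,1]$. Hence $\Omega_s(\eps)\to0$ as $\eps\downarrow0$. If $\omega$ is Lipschitz, then $\Omega_s(\eps)\le e^{(1+\mathrm{Lip}\,\omega)s}\eps$.

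\parag{Costs}
The energy $\phi$ is proper, and the cost $c:X\times X\to\R$ always satisfies
\begin{equation}\label{eq:diss}\tag{Diss}
c\ge0,\qquad c(x,y)=0\iff x=y,
\end{equation}
as well as \eqref{eq:sym} for some modulus $\omega$. With $K:=1+\sup\omega$ we thus have $c(y,x)\le Kc(x,y)$.

\subsection{Compatible topologies and EVI solutions}

The next two notions are those of \cite[Definitions 2.1 and 2.7]{ASS}, with the initial time included.

\begin{definition}[Compatible topology]
A Hausdorff topology $\sigma$ on $X$ is \emph{forward-Cauchy-compatible} with $(c,\phi)$ if:
\begin{enumerate}
\item[\rm(T1)] a net $(x_\alpha)$ in a sublevel of $\phi$ converges to $x$ whenever $c(x_\alpha,x)\to0$ or $c(x,x_\alpha)\to0$;
\item[\rm(T2)] $\phi$ is lower semicontinuous and $c$ is jointly lower semicontinuous;
\item[\rm(T3)] a sequence $(x_n)$ in a sublevel of $\phi$ converges whenever $\lim_m\sup_{n\ge m}c(x_n,x_m)=0$.
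\end{enumerate}
\end{definition}

\begin{definition}[EVI solution]
Given $\lambda\in\R$, a curve $u:[0,+\infty)\to\dom$ is an \emph{EVI solution} if
\begin{equation}\label{eq:exp}
e^{\lambda(t-s)}c(x,u_t)-c(x,u_s)\le E_\lambda(t-s)\big(\phi(x)-\phi(u_t)\big)\qquad\forall\,0\le s\le t,\ x\in\dom .
\end{equation}
\end{definition}

For continuous costs this is equivalent to the differential and integral formulations \cite[Theorem 2.4 and Remark 2.8]{ASS}. We check the properties that we need directly, since our cost need not be continuous or symmetric.

\begin{lemma}\label{lem:basic}
Let $\sigma$ be forward-Cauchy-compatible with $(c,\phi)$ and let $u$ be an EVI solution. Then $u$ is $\sigma$-continuous, and $\varphi:=\phi\circ u$ is continuous and non-increasing. For $x\in\dom$ the map $t\mapsto c(x,u_t)$ is locally bounded, and
\begin{equation}\label{eq:int}
c(x,u_t)-c(x,u_s)+\lambda\int_s^tc(x,u_r)\de r\le\int_s^t\big(\phi(x)-\phi(u_r)\big)\de r\qquad\forall\,0\le s\le t .
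\end{equation}
\end{lemma}

\begin{proof}
The choice $x=u_s$ in \eqref{eq:exp} gives
\begin{equation}\label{eq:lip}
c(u_s,u_t)\le E_{-\lambda}(t-s)\big(\varphi(s)-\varphi(t)\big).
\end{equation}
So $\varphi$ is non-increasing, and $c(u_s,u_t)=O(|t-s|)$ on bounded intervals. By (T1) $u$ is continuous, and by (T2) $\varphi$ is right-continuous.

Let $k(t)=c(x,u_t)$. By \eqref{eq:exp}, on every bounded interval $e^{\lambda t}k(t)-Ct$ is non-increasing for some $C$. Thus $k$ is locally of bounded variation, hence Riemann integrable. On a uniform partition $(t_i)$ of $[s,t]$ with step $h$, \eqref{eq:exp} reads
\[
k(t_{i+1})-k(t_i)+\lambda E_\lambda(h)k(t_{i+1})\le E_\lambda(h)\big(\phi(x)-\varphi(t_{i+1})\big).
\]
Summing and letting $h\downarrow0$ yields \eqref{eq:int}. Finally, \eqref{eq:int} with $x=u_t$ and with $x=u_s$ gives
\[
\int_s^t(\varphi(r)-\varphi(t))\de r\le c(u_t,u_s)+O((t-s)^2)\le K\int_s^t(\varphi(s)-\varphi(r))\de r+O((t-s)^2).
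\]
Dividing by $t-s$ and letting $s\uparrow t$, we get $\varphi(t-)\le\varphi(t)$.
\end{proof}

\subsection{A comparison principle}

The next statement concerns real functions only. The model case is $\sC(s,t)=c(v_s,u_t)+c(u_s,v_t)$ and $\cE(t)=\phi(u_t)+\phi(v_t)$ for two EVI solutions, with $\tau=\delta=0$. The parameters $\tau$ and $\delta$ will account for the discretization.

\begin{proposition}[Comparison principle]\label{prop:comparison}
Let $\omega$ be a modulus, $K\ge1$, $T>0$, and $\Lambda,\tau,\delta\ge0$. Let $\sC:[0,T]^2\to[0,+\infty)$ be Borel, with $\sC(s,\cdot)$ bounded for every $s$. Let $\cE:[0,T]\to\R$ be continuous and non-increasing, and let $\varrho:[0,T]\to[0,\delta]$ be continuous. Assume that:
\begin{enumerate}
\item[\rm(C1)] for all $s$ and all $t\le t'$,
\[
\sC(s,t')-\sC(s,t)\le\int_t^{t'}\big(\cE(s)-\cE(r)+\Lambda\sC(s,r)\big)\de r+\varrho(t')-\varrho(t);
\]
\item[\rm(C2)] $\sC(t,s)\le K\sC(s,t)$ for all $s,t$;
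\item[\rm(C3)] $\sC(t,s)\le\big(1+\omega(\sqrt{\sC^*(s,t)})\big)\sC(s,t)$ for $s,t\in[\tau,T-\tau]$, where $\sC^*(s,t)$ is the supremum of $\sC$ on $[s-\tau,s+\tau]\times[t-\tau,t+\tau]$;
\item[\rm(C4)] $\tau(\cE(s)-\cE(t))\le\delta$ whenever $0\le t-s\le\tau$.
\end{enumerate}
Set $\Theta(t)=t+\cE(0)-\cE(t)$. There is a constant $C$, depending only on $K,\Lambda,T$, such that
\begin{equation}\label{eq:crude}
\sC(s,t)\le C\big[\sC(a,a)+(b-a)(\cE(a)-\cE(b))+\delta\big]\qquad\text{for }s,t\in[a,b]\subset[0,T],
\end{equation}
and, for every $\eps_0>0$ with $\eps_0^2\ge\sC(0,0)+\delta$,
\begin{equation}\label{eq:diag}
\sqrt{\sC(t,t)}\le C\,\Omega_{C\Theta(t)}(\eps_0)\qquad\forall\,t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the rough estimate.} By (C1) and Gronwall's lemma,
\begin{equation}\label{eq:gronwall}
\sC(s,t')\le e^{\Lambda T}\big[\sC(s,t)+(t'-t)(\cE(s)-\cE(t'))^++\delta\big]\qquad\text{for }t\le t'.
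\end{equation}
Use this to pass from $(a,a)$ to $(a,s)$, then (C2) to pass to $(s,a)$, and \eqref{eq:gronwall} again to reach $(s,t)$. This proves \eqref{eq:crude}. In particular $\sC$ is bounded.

\smallskip
\emph{Step 2: a local claim.} We shall find $C_0\ge1$ and $\kappa>0$, depending only on $K,\Lambda,T$, such that for all $\eps>0$ and $0\le a<b\le T$
\begin{equation}\label{eq:claim}
\sC(a,a)+\delta\le\eps^2,\quad\Theta(b)-\Theta(a)\le\theta:=\frac{\kappa\eps}{\eps+\omega(\eps)}\qquad\Longrightarrow\qquad\sC(b,b)\le C_0^2\eps^2 .
\end{equation}
Assume the two inequalities on the left. With $N\ge1$ to be chosen, parametrize $[a,b]$ by
\[
\gamma(p)=a+\frac{N\tau}{\eps}\,p+\frac{p^2}{\theta},\qquad p\in[0,\ell],\qquad\gamma(\ell)=b .
\]
Since $b-a\le\theta$, we have $\ell\le\theta$. Put $\tC(p,q)=\sC(\gamma(p),\gamma(q))$, $\tE=\cE\circ\gamma$, and
\[
M(h)=\sup\big\{\tC(p,q):\ p,q\in[0,\ell],\ |p-q|\le h\big\}.
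\]
Let $h\ge\eps$ and $b_h=\gamma(\min\{h,\ell\})$. If $N\tau h/\eps\le h^2/\theta$, then $(b_h-a)(\cE(a)-\cE(b_h))\le2h^2$. Otherwise $b_h-a\le n\tau$ with $n=\lceil2Nh/\eps\rceil\le3Nh/\eps$, and (C4) bounds the same product by $n^2\delta\le9N^2h^2$. In both cases \eqref{eq:crude} gives
\begin{equation}\label{eq:corner}
\tC(p,q)\le C_1N^2h^2\qquad\text{for }h\ge\eps\text{ and }p,q\in[0,\min\{h,\ell\}],
\end{equation}
where $C_1$ depends only on $K,\Lambda,T$.

\smallskip
\emph{Step 3: integration over a strip.} Let $h\ge\eps$, $k=2h$, and $P\in[k,\ell]$. For $p\in[0,P]$ write (C1) with
\[
s=\gamma(p),\qquad t=\gamma(\max\{p-k,0\}),\qquad t'=\gamma(\min\{p+k,P\}),
\]
and integrate in $p$. The terms containing $\varrho$ cancel except on end intervals of length $k$, and contribute at most $2k\delta$. With $S=\{(p,q)\in[0,P]^2:|p-q|\le k\}$ we obtain
\begin{equation}\label{eq:strip}
\begin{aligned}
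\int_{P-k}^P\tC(p,P)\de p\le{}&\int_0^k\tC(p,0)\de p+\int_0^{P-k}\big[\tC(p+k,p)-\tC(p,p+k)\big]\de p\\
&+\iint_S\big(\tE(p)-\tE(q)\big)\gamma'(q)\de q\de p+\Lambda\iint_S\tC(p,q)\gamma'(q)\de q\de p+2k\delta .
\end{aligned}
\end{equation}
The first integral on the right is at most $C_1N^2k^3$, by \eqref{eq:corner}. The term containing $\Lambda$ is at most $2k\Lambda\theta M(k)$. Since $S$ is symmetric and $\gamma'(q)-\gamma'(p)=2(q-p)/\theta$, the energy term equals
\[
\frac1\theta\iint_S\big(\tE(p)-\tE(q)\big)(q-p)\de q\de p=\frac2\theta\int_0^kz\int_0^{P-z}\big(\tE(p)-\tE(p+z)\big)\de p\de z\le\frac23k^3 .
\]
Here we used that the inner integral is at most $z(\cE(a)-\cE(b))\le z\theta$.

It remains to estimate the second integral, which measures the asymmetry. Suppose that $\eps/N\le p\le P-k-\eps/N$. As $\gamma'\ge N\tau/\eps$, the square defining $\sC^*(\gamma(p),\gamma(p+k))$ lies in $[a,b]^2$, and the two parameters of each of its points differ by at most $k+2\eps/N\le4h$. By (C3), the integrand is then at most $\omega(\sqrt{M(4h)})M(4h)$. The remaining values of $p$ form a set of measure at most $2\eps/N\le k/N$, on which the integrand is at most $M(4h)$. Altogether,
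\begin{equation}\label{eq:mean}
\frac1k\int_{P-k}^P\tC(p,P)\de p\le(C_1N^2+1)k^2+2\delta+\Big[2\Lambda\theta+\frac\theta k\,\omega\big(\sqrt{M(4h)}\big)+\frac1N\Big]M(4h).
\end{equation}

\smallskip
\emph{Step 4: induction on the width.} Let $P-2h\le p\le P-h\le q\le P$. Since $\tE(P)\le\tE(q)$, \eqref{eq:gronwall} and (C2) give
\[
\tC(P,q)\le e^{\Lambda T}\big(K\tC(p,P)+\delta\big),\qquad\tC(q,P)\le K\tC(P,q).
\]
We average in $p$ and use \eqref{eq:mean}. Pairs with both parameters below $2h$ are covered by \eqref{eq:corner}. As $\delta\le h^2$, we find $B\ge\max\{1,C_1\}$, depending only on $K,\Lambda,T$, such that
\begin{equation}\label{eq:recursion}
M(h)\le BN^2h^2+B\Big[\theta+\frac\theta h\,\omega\big(\sqrt{M(4h)}\big)+\frac1N\Big]M(4h)\qquad\forall\,h\ge\eps .
\end{equation}
Now choose
\[
N=64B,\qquad C_0^2=2BN^2,\qquad\kappa=\frac1{256BC_0}.
\]
We show that $M(h)\le C_0^2h^2$ for $h=4^j\eps$, by downward induction on $j\ge0$. For $h\ge\ell$ this follows from \eqref{eq:corner}. Suppose that $M(4h)\le16C_0^2h^2$. By concavity,
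\[
\theta+\frac\theta h\,\omega(4C_0h)\le4C_0\theta\,\frac{\eps+\omega(\eps)}{\eps}=4C_0\kappa=\frac1{64B}.
\]
Then \eqref{eq:recursion} gives $M(h)\le\frac12C_0^2h^2+\frac1{32}M(4h)\le C_0^2h^2$. The case $h=\eps$ proves \eqref{eq:claim}.

\smallskip
\emph{Step 5: iteration in time.} Let $\eps_j=(2C_0)^j\eps_0$ and $\theta_j=\kappa\eps_j/(\eps_j+\omega(\eps_j))$. The sequence $(\theta_j)$ is positive and non-decreasing. Given $t$, choose $n\ge0$ with $\sum_{j<n}\theta_j\le\Theta(t)<\sum_{j\le n}\theta_j$. Since $\Theta$ is continuous and increasing, $[0,t]$ splits into consecutive intervals on which $\Theta$ increases by at most $\theta_0,\dots,\theta_n$. As $C_0^2\eps_j^2+\delta\le\eps_{j+1}^2$, we may apply \eqref{eq:claim} on each of them, and get $\sqrt{\sC(t,t)}\le C_0\eps_n$. On the other hand,
\[
\int_{\eps_0}^{\eps_n}\frac{\mathrm dr}{r+\omega(r)}\le\sum_{j<n}\frac{2C_0\eps_j}{\eps_j+\omega(\eps_j)}\le\frac{2C_0}{\kappa}\,\Theta(t).
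\]
This means that $\eps_n\le\Omega_{2C_0\Theta(t)/\kappa}(\eps_0)$, and \eqref{eq:diag} follows.
\end{proof}

\section{Convergence of splitting schemes}\label{sec:scheme}

\subsection{Definition of the scheme and main results}

Let $\phi=f+g$, where $f:X\to\R$ and $g:X\to(-\infty,+\infty]$ is proper. The explicit and the implicit step of size $\tau$ are given by
\[
\cQ_\tau(x_0)=\Big\{y\in X:\ x_0\in\argmin_{x\in X}\{c(x,y)-\tau f(x)\}\Big\},\qquad\cP_\tau(y)=\argmin_{x\in X}\{c(x,y)+\tau g(x)\}.
\]
For $y\in\cQ_\tau(x_0)$ we consider the remainder
\[
D_\tau(x;x_0,y):=c(x,y)-c(x_0,y)-\tau\big(f(x)-f(x_0)\big)\ge0 .
\]

\begin{assumption}\label{ass:main}
There are $\bar\tau>0$ and $\lambda_f,\lambda_g\in\R$ such that, for all $\tau\in(0,\bar\tau)$ and $x,x_0\in X$:
\begin{enumerate}
\item $D_\tau(x;x_0,y)\le(1-\lambda_f\tau)\,c(x,x_0)$ for every $y\in\cQ_\tau(x_0)$;
\item $c(x_1,y)+\tau g(x_1)+(1+\lambda_g\tau)\,c(x,x_1)\le c(x,y)+\tau g(x)$ for every $y\in X$ and $x_1\in\cP_\tau(y)$;
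\item there is $y\in\cQ_\tau(x_0)$ with $\cP_\tau(y)\ne\emptyset$.
\end{enumerate}
We set $\lambda=\lambda_f+\lambda_g$ and $\Lambda=|\lambda_f|+|\lambda_g|$.
\end{assumption}

\begin{remark}
This is \cite[Assumption 3.5]{ASS}, written out for a cost satisfying \eqref{eq:diss}. There the explicit step minimizes $y\mapsto c(x_0,y)/\tau+\sup_x\{f(x)-c(x,y)/\tau\}$. This function is at least $f(x_0)$, with equality exactly on $\cQ_\tau(x_0)$, and the $c/\tau$-concavity of $f$ means that its infimum is $f(x_0)$ for all $x_0$. So (3) implies $c/\tau$-concavity, and under the latter the two definitions of the step agree. Conditions (1) and (2) are the strong cross-convexity of $f$ and the strong cross-concavity of $-g$.
\end{remark}

\begin{definition}[Discrete solution]
Let $\tau_n\in(0,\bar\tau)$ and $t_n=\sum_{i<n}\tau_i$, with $t_n\to+\infty$. A \emph{discrete solution} from $x_0\in\dom$ is a sequence satisfying
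\[
y_n\in\cQ_{\tau_n}(x_n),\qquad x_{n+1}\in\cP_{\tau_n}(y_n)\qquad\forall\,n\ge0 .
\]
Its \emph{mesh} is $\sup_n\tau_n$. We identify it with its interpolant, defined by $\bar x_t=x_n$ for $t\in[t_n,t_{n+1})$.
\end{definition}

We fix a point $z\in\dom$ and set $B_R=\{x\in X:\phi(x)\le R,\ c(z,x)\le R\}$.

\begin{theorem}[Well-posedness and convergence]\label{thm:main}
Let $c$ satisfy \eqref{eq:diss} and \eqref{eq:sym} with an Osgood modulus $\omega$. Let Assumption \ref{ass:main} hold, and let $\sigma$ be forward-Cauchy-compatible with $(c,\phi)$. Then exactly one EVI solution $u$ starts from each $x_0\in\dom$. It is $\sigma$-continuous and satisfies \eqref{eq:int}. Discrete solutions from $x_0$ converge to $u$ pointwise with respect to $\sigma$ as their mesh tends to $0$.

Moreover, for all $R,T>0$ there are $C,\tau_0>0$ such that, for $t\in[0,T]$,
\begin{align}
\sqrt{c(v_t,u_t)}&\le\Omega_C\big(\sqrt{c(v_0,u_0)}\big),\label{eq:stability}\\
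\sqrt{c(\bar x_t,u_t)}&\le\Omega_C\big(\sqrt{c(\bar x_0,u_0)+\tau}\big),\label{eq:error}
\end{align}
whenever $u,v$ are EVI solutions and $\bar x$ is a discrete solution of mesh $\tau\le\tau_0$, all starting in $B_R$. For Lipschitz $\omega$ these bounds become $c(v_t,u_t)\le C'c(v_0,u_0)$ and $c(\bar x_t,u_t)\le C'(c(\bar x_0,u_0)+\tau)$.
\end{theorem}

To go beyond the order $\tau$, we ask for a constant $L\ge0$ such that
\begin{equation}\label{eq:smooth}\tag{Smooth}
D_\tau(x;x_0,y)\ge(1-L\tau)\,c(x,x_0)\qquad\forall\,\tau\in(0,\bar\tau),\ x,x_0\in X,\ y\in\cQ_\tau(x_0).
\end{equation}
This is no restriction for implicit schemes. Indeed, if $f=0$ then $\cQ_\tau(x_0)=\{x_0\}$, and \eqref{eq:smooth} holds with $L=0$. We say that $x_0\in\dom$ has \emph{finite slope} if there is $S$ such that $\phi(x_0)-\phi(x)\le S\sqrt{c(x_0,x)}$ whenever $c(x_0,x)$ is small enough.

\begin{theorem}[Exact order of the error]\label{thm:rate}
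In the setting of Theorem \ref{thm:main}, let $\omega$ be Lipschitz and let \eqref{eq:smooth} hold. Let $u$ be the EVI solution from $x_0\in\dom$, and put $m(\tau)=\sup_{0\le t<\tau}c(x_0,u_t)$. For every $T>0$ there are $C,\tau_0>0$ such that every discrete solution from $x_0$ with constant step $\tau\le\tau_0$ satisfies
\begin{equation}\label{eq:exact}
m(\tau)\le\sup_{0\le t\le T}c(\bar x_t,u_t)\le C\,m(\tau).
\end{equation}
The constants are uniform for $x_0\in B_R$. As $\tau\downarrow0$:
\begin{enumerate}
\item[\rm(i)] $m(\tau)=o(\tau)$;
\item[\rm(ii)] $m(\tau)=O(\tau^2)$ if and only if $x_0$ has finite slope;
\item[\rm(iii)] $\liminf m(\tau)/\tau^2>0$, unless $u$ is constant.
\end{enumerate}
\end{theorem}

\begin{theorem}[Necessity of Osgood's condition]\label{thm:sharp}
Let $\omega$ be a modulus with $\int_0^1\mathrm dr/\omega(r)<+\infty$. For $i=1,2$ there are a set $X_i$, a point $o\in X_i$, a cost $c$, an energy $\phi=f:X_i\to[0,+\infty)$, and a forward-Cauchy-compatible topology with the following properties. The cost and the energy are continuous, \eqref{eq:diss} and \eqref{eq:sym} hold, Assumption \ref{ass:main} holds with $g=0$ and $\lambda_f=\lambda_g=0$, and:
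\begin{enumerate}
\item[\rm(i)] in $X_1$ no EVI solution starts from $o$, for any $\lambda\in\R$;
\item[\rm(ii)] in $X_2$ the sublevels of $\phi$ are sequentially compact, and two distinct EVI solutions with $\lambda=0$ start from $o$.
\end{enumerate}
\end{theorem}

The proofs are given in Sections \ref{sec:existence}, \ref{sec:rate}, and \ref{sec:osgood}, respectively.

\medskip\noindent\emph{Example \ref{ex:bregman} (continued).}
Let $g$ be proper, convex, and lower semicontinuous. Let $f$ be differentiable, possibly nonconvex, and smooth relative to $\psi$ (cf.\ \cite{BBT}), in the sense that
\[
|B_f(x,x_0)|\le L\,c(x,x_0),\qquad B_f(x,x_0):=f(x)-f(x_0)-\langle\nabla f(x_0),x-x_0\rangle .
\]
For $L\tau<1$ the explicit step is given by $\nabla\psi(y)=\nabla\psi(x_0)-\tau\nabla f(x_0)$, and $D_\tau(x;x_0,y)=c(x,x_0)-\tau B_f(x,x_0)$. This yields \eqref{eq:smooth}, and Assumption \ref{ass:main}(1) with $\lambda_f=-L$. Condition (2) with $\lambda_g=0$ is the three-point inequality \cite[Lemma 3.2]{CT}, and (3) follows from strong convexity. The norm topology is forward-Cauchy-compatible. Thus Bregman proximal gradient iterates converge to the mirror flow if $\omega_\psi$ is Osgood. If $\nabla^2\psi$ is Lipschitz and $\partial g(x_0)\ne\emptyset$, the error in norm is $O(\tau)$.

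\subsection{Existence, uniqueness, and stability of the flow}\label{sec:existence}

We work under the hypotheses of Theorem \ref{thm:main}. For a discrete solution we write
\[
D_n=D_{\tau_n}(x_{n+1};x_n,y_n)\ge0,\qquad a_n=\tau_n\big(\phi(x_n)-\phi(x_{n+1})\big).
\]
We have $c(x,y_n)-c(x_{n+1},y_n)=D_{\tau_n}(x;x_n,y_n)-D_n+\tau_n(f(x)-f(x_{n+1}))$. So Assumption \ref{ass:main} gives the discrete EVI of \cite{ASS}, in which we retain the term $D_n$:
\begin{equation}\label{eq:devi}
(1+\lambda_g\tau_n)\,c(x,x_{n+1})-(1-\lambda_f\tau_n)\,c(x,x_n)+D_n\le\tau_n\big(\phi(x)-\phi(x_{n+1})\big)\qquad\forall\,x\in X .
\end{equation}
We consider meshes $\tau$ with $\Lambda\tau\le1/2$. The choice $x=x_n$ then gives
\begin{equation}\label{eq:descent}
0\le c(x_n,x_{n+1})\le2a_n ,
\end{equation}
so the energy does not increase. By a \emph{$\tau$-trajectory} we mean an EVI solution or a discrete solution of mesh at most $\tau$.

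\begin{lemma}[A priori bounds]\label{lem:apriori}
The energy is bounded on each $B_R$. There is $\tau_0>0$ such that, for all $R,T>0$, all $\tau_0$-trajectories starting in $B_R$ stay in a common set $B_{R'}$ up to time $T$.
\end{lemma}

\begin{proof}
Take one step from $z$ to a point $z_1$, of a fixed size $\tau_*$ with $\Lambda\tau_*\le1/2$. By \eqref{eq:devi} and \eqref{eq:sym}, there is $A\ge0$ such that
\begin{equation}\label{eq:lower}
\phi(x)\ge\phi(z_1)-\frac3{2\tau_*}\,c(x,z)\ge-A\big(1+c(z,x)\big)\qquad\forall\,x\in X .
\end{equation}
This proves the first assertion. Inserting \eqref{eq:lower} in \eqref{eq:devi} with $x=z$, we get
\[
\big(1-(\Lambda+A)\tau_n\big)\,c(z,x_{n+1})\le(1+\Lambda\tau_n)\,c(z,x_n)+\tau_n(\phi(z)+A).
\]
If $(\Lambda+A)\tau_0\le1/2$, the discrete Gronwall lemma bounds $c(z,x_n)$ for $t_n\le T$. For EVI solutions one argues in the same way from \eqref{eq:int}.
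\end{proof}

In order to use Proposition \ref{prop:comparison}, we associate with each trajectory a curve $\mu$ of finitely supported probability measures and a residual $\cR$. We extend $\phi$ linearly and $c$ bilinearly to such measures, and write $[x]$ for the Dirac mass at $x$.

For an EVI solution $u$ we take $\mu_t=[u_t]$ and $\cR=0$. For a discrete solution of mesh at most $\tau$, let
\[
j_n(\vartheta)=1+\tau_n\big((1-\vartheta)\lambda_g-\vartheta\lambda_f\big),\qquad\vartheta\in[0,1].
\]
Then $1/2\le j_n\le3/2$ and $|1/j_n-1|\le2\Lambda\tau$. Define modified nodes by $\hat t_0=0$ and $\hat t_{n+1}=\hat t_n+\tau_n\int_0^1\mathrm d\vartheta/j_n(\vartheta)$, so that
\begin{equation}\label{eq:nodes}
\tfrac23\tau_n\le\hat t_{n+1}-\hat t_n\le2\tau_n,\qquad|\hat t_n-t_n|\le2\Lambda\tau t_n .
\end{equation}
On $[\hat t_n,\hat t_{n+1})$ let $\vartheta(t)$ increase from $0$ to $1$ according to $\dot\vartheta=j_n(\vartheta)/\tau_n$, and put
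\[
\mu_t=(1-\vartheta)[x_n]+\vartheta[x_{n+1}],\qquad\cR(t)=\frac{(1-\vartheta)a_n-D_n}{\tau_n}.
\]
The first two terms of \eqref{eq:devi} add up to $j_n(\vartheta)\big(c(x,x_{n+1})-c(x,x_n)\big)+\lambda\tau_nc(x,\mu_t)$. Therefore
\begin{equation}\label{eq:mixed}
\frac{\mathrm d}{\mathrm dt}c(x,\mu_t)+\lambda c(x,\mu_t)\le\phi(x)-\phi(x_{n+1})-\frac{D_n}{\tau_n}=\phi(x)-\phi(\mu_t)+\cR(t)\qquad\text{on }(\hat t_n,\hat t_{n+1}).
\end{equation}
Given $T$ and $\tau$, we define the \emph{defect} of a $\tau$-trajectory $v$ as
\begin{equation}\label{eq:defect}
\dfc(v)=\sup_{0\le s\le t\le T+1}\int_s^t\cR(r)\de r+\tau\sup_{0\le t\le T+1}\big(\phi(\mu_t)-\phi(\mu_{t+\tau})\big).
\end{equation}

\begin{proposition}[Comparison of trajectories]\label{prop:traj}
For all $R,T>0$ there are $C,\tau_0>0$ with the following property. If $0\le\tau\le\tau_0$ and $v,w$ are $\tau$-trajectories starting in $B_R$, then $\dfc(v)+\dfc(w)\le C\tau$ and
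\[
\sqrt{c(v_t,w_t)}\le\Omega_C\Big(\sqrt{c(v_0,w_0)+\dfc(v)+\dfc(w)}\Big)\qquad\forall\,t\in[0,T].
\]
\end{proposition}

\begin{proof}
The integral of $\cR^+$ over $[\hat t_n,\hat t_{n+1}]$ is at most $2a_n$. Hence the bound on the defects follows from Lemma \ref{lem:apriori}.

Let $\mu,\nu$ be the curves associated with $v,w$, and let $\cR_v,\cR_w$ be their residuals. We apply Proposition \ref{prop:comparison} on $[0,T+1]$, with $2\tau$ in place of $\tau$, with $\delta=4(\dfc(v)+\dfc(w))$, and with
\begin{gather*}
\sC(s,t)=c(\nu_s,\mu_t)+c(\mu_s,\nu_t),\qquad\cE(t)=\phi(\mu_t)+\phi(\nu_t),\\
\varrho(t)=\max_{0\le s\le t}\int_s^t(\cR_v+\cR_w)\de r .
\end{gather*}
The required measurability, boundedness, and continuity follow from Lemma \ref{lem:basic} and (T2). We have $\int_t^{t'}(\cR_v+\cR_w)\le\varrho(t')-\varrho(t)$ for $t\le t'$. So (C1) follows by averaging \eqref{eq:int} or \eqref{eq:mixed} over the test point, with respect to $\nu_s$ for $\mu$ and to $\mu_s$ for $\nu$, and adding the results. Conditions (C2) and (C4) are immediate.

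For (C3), let $x$ be an atom of $\nu_s$ and $y$ an atom of $\mu_t$. By \eqref{eq:nodes}, $[x]=\nu_{s'}$ and $[y]=\mu_{t'}$ for some $s',t'$ with $|s-s'|,|t-t'|\le2\tau$. Thus $c(x,y)\le\sC^*(s,t)$, and \eqref{eq:sym} gives $c(y,x)\le(1+\omega(\sqrt{\sC^*(s,t)}))c(x,y)$. We average over the atoms and add the same inequality with $\mu$ and $\nu$ exchanged.

Now fix $t\le T$. By \eqref{eq:nodes}, $[v_t]=\mu_s$ and $[w_t]=\nu_{s'}$ for some $s,s'$ within $(1+2\Lambda T)\tau$ of $t$. For small $\tau_0$ both lie in $[0,T+1]$. With $a=\min\{s,s'\}$, \eqref{eq:crude} and (C4) give
\[
c(v_t,w_t)\le\sC(s,s')\le C(\sC(a,a)+\delta).
\]
We conclude by \eqref{eq:diag} and \eqref{eq:absorb}, since $\Theta(T+1)$ is bounded by Lemma \ref{lem:apriori} and $\sC(0,0)\le(1+K)c(v_0,w_0)$. If $\sC(0,0)+\delta=0$, we let $\eps_0\downarrow0$ and use Osgood's condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
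Proposition \ref{prop:traj} gives \eqref{eq:error} and, with $\tau=0$, \eqref{eq:stability}. The latter implies uniqueness. In view of Lemma \ref{lem:basic}, it remains to construct a solution as the limit of the scheme.

Take discrete solutions $\bar x^k$ from $x_0$ whose meshes tend to $0$. By Proposition \ref{prop:traj}, Osgood's condition, and (T3), for every $t$ the sequence $(\bar x^k_t)_k$ converges to a point $S_tx_0$. By (T2) this point belongs to $\dom$, and
\begin{equation}\label{eq:limit}
\sqrt{c(\bar x_t,S_tx_0)}\le\Omega_C(\sqrt\tau)\qquad\forall\,t\in[0,T]
\end{equation}
for every discrete solution $\bar x$ from $x_0$ of mesh $\tau\le\tau_0$. By (T1), all discrete solutions therefore converge to the same limit.

We multiply the inequality in \eqref{eq:mixed} by $e^{\lambda t}$, integrate, and use that the energy does not increase. This gives
\[
e^{\lambda\hat t_n}c(x,x_n)-c(x,x_0)\le E_\lambda(\hat t_n)\big(\phi(x)-\phi(x_n)\big).
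\]
By \eqref{eq:nodes} and (T2), in the limit we obtain
\begin{equation}\label{eq:fromzero}
e^{\lambda t}c(x,S_tx_0)-c(x,x_0)\le E_\lambda(t)\big(\phi(x)-\phi(S_tx_0)\big)\qquad\forall\,t\ge0,\ x,x_0\in\dom .
\end{equation}

Lower semicontinuity does not allow us to pass to the limit in $-c(x,\bar x_s)$ for $s>0$. We prove the semigroup property instead. Fix $s,t>0$, and let $\bar x$ and $\bar x'$ be discrete solutions with constant step $s/k$, starting from $x_0$ and from $S_sx_0$. The shifted curve $\bar x_{s+\cdot}$ is a discrete solution. Its starting point $\bar x_s$ lies in a fixed $B_{R'}$, and $c(\bar x_s,S_sx_0)\to0$ as $k\to\infty$ by \eqref{eq:limit}. Proposition \ref{prop:traj} gives $c(\bar x_{s+t},\bar x'_t)\to0$. By (T2) and \eqref{eq:diss}, $S_{s+t}x_0=S_tS_sx_0$. Applying \eqref{eq:fromzero} with $S_sx_0$ in place of $x_0$, we see that $u_t=S_tx_0$ satisfies \eqref{eq:exp}.
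\end{proof}

\subsection{The exact order of the error}\label{sec:rate}

By Proposition \ref{prop:traj}, we need to bound the sums of the quantities $a_n/2-D_n$, which are the integrals of the residual up to small errors. We show that these sums telescope, by comparing each step with the flows that start at its two endpoints.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The lower bound in \eqref{eq:exact} holds for $\tau\le T$, because $\bar x_t=x_0$ for $t<\tau$. Below, $\tau$ is small, all times are at most $T'=2T+4$, and $\lesssim$ denotes an inequality up to a constant independent of $\tau$, $n$, and $x_0\in B_R$. We write $m=m(\tau)$, $\varphi=\phi\circ u$, and $c_n=c(x_{n+1},x_n)$. Let $v^n$ be the EVI solution from $x_n$, and set
\[
F_n(h)=\phi(x_n)-\phi(v^n_h),\qquad G_n(h)=\int_0^hF_n(r)\de r,\qquad\Gamma_n=G_n(\tau).
\]

\emph{Step 1: the energy of the solution.} Lower semicontinuity gives $c(x_0,u_\tau)\le m$. By \eqref{eq:stability}, $c(u_t,u_{t+\tau})\lesssim m$. From \eqref{eq:exp} on $[t,t+\tau/2]$ with $x=u_{t+\tau}$ we deduce
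\begin{equation}\label{eq:osc}
\tau\big(\varphi(s)-\varphi(s+\tau/2)\big)\lesssim m\qquad\text{for }s\in[\tau/2,T'].
\end{equation}

\emph{Step 2: the first iterate.} Inequality \eqref{eq:devi} with $n=0$ and $x=u_\tau$ gives
\begin{equation}\label{eq:first}
\tfrac12c(u_\tau,x_1)\le\tfrac32Km+\tau\big(\varphi(\tau)-\phi(x_1)\big).
\end{equation}
Let $k=\lceil8K\rceil$. For small $\tau$ we have $E_\lambda(k\tau)\ge k\tau/2$. So \eqref{eq:exp} on $[\tau,(k+1)\tau]$ with $x=x_1$ yields
\[
\tau\big(\varphi((k+1)\tau)-\phi(x_1)\big)\le\tfrac2k\,c(x_1,u_\tau)\le\tfrac14c(u_\tau,x_1).
\]
Together with \eqref{eq:osc} and \eqref{eq:first}, this gives $c(u_\tau,x_1)\lesssim m$. By \eqref{eq:stability}, $c(v^1_\tau,u_{2\tau})\lesssim m$. Then \eqref{eq:exp} on $[2\tau,3\tau]$ with $x=v^1_\tau$ gives $\tau(\varphi(3\tau)-\phi(v^1_\tau))\lesssim m$. Also, $\tau(\phi(x_1)-\varphi(\tau))\lesssim m$ by \eqref{eq:first}. Using \eqref{eq:osc} once more, we arrive at
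\begin{equation}\label{eq:start}
c(x_1,u_\tau)\lesssim m,\qquad\Gamma_1\le\tau F_1(\tau)\lesssim m .
\end{equation}

\emph{Step 3: three inequalities for one step.} Put
\[
b_n=a_n+\Gamma_n+\Gamma_{n+1},\qquad e_n=(\tau+\sqrt{b_n})\,b_n,
\]
and write $A\preceq B$ if $A-B\lesssim e_n$. We claim that
\begin{equation}\label{eq:three}
a_n\preceq c_n+\Gamma_n,\qquad c_n\preceq\frac{a_n}2,\qquad\Gamma_{n+1}\preceq\frac{a_n}2 .
\end{equation}
Let $x\in\{x_n,x_{n+1}\}$, $v\in\{v^n,v^{n+1}\}$, and $0\le r\le h\le\tau$. From \eqref{eq:descent}, \eqref{eq:int}, and Gronwall's lemma we get $c(x,v_h)\lesssim b_n$. From \eqref{eq:exp} we get $c(v_h,v_r)\lesssim c(v_h,v_0)\lesssim b_n$. Thus every cost occurring in this step is $\lesssim b_n$. As $\omega$ is Lipschitz, exchanging its arguments produces an error $\lesssim b_n^{3/2}$. The terms containing $\lambda_f$, $\lambda_g$, or $L$ are $\lesssim\tau b_n$ in absolute value. In particular, \eqref{eq:devi} and \eqref{eq:smooth} give
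\begin{equation}\label{eq:tested}
c(v_h,x_{n+1})+c_n\preceq c(v_h,x_n)+\tau\big(\phi(v_h)-\phi(x_{n+1})\big).
\end{equation}

First take $v=v^n$, for which the last term is $a_n-\tau F_n(h)$. We use \eqref{eq:int} on $[0,h]$ with $x=x_n$, and on $[h,\tau]$ with $x=x_{n+1}$:
\[
c(x_n,v_h)\preceq G_n(h),\qquad0\preceq c(x_{n+1},v_h)+\Gamma_n-G_n(h)-\Big(1-\frac h\tau\Big)a_n .
\]
For $h=0$ the second relation is the first inequality in \eqref{eq:three}. Adding both relations to \eqref{eq:tested} gives
\[
c_n\preceq\Gamma_n+\frac h\tau a_n-\tau F_n(h).
\]
The mean over $h\in[0,\tau]$ is the second inequality in \eqref{eq:three}.

Next take $v=v^{n+1}$, for which the last term in \eqref{eq:tested} is $-\tau F_{n+1}(h)$. We use \eqref{eq:int} on $[0,h]$ with $x=x_n$ and with $x=v_h$:
\[
c(x_n,v_h)\preceq c_n+\frac h\tau a_n+G_{n+1}(h),\qquad hF_{n+1}(h)-G_{n+1}(h)\preceq c(v_h,x_{n+1}).
\]
Adding these to \eqref{eq:tested} gives $(\tau+h)F_{n+1}(h)-2G_{n+1}(h)\preceq ha_n/\tau$, that is,
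\[
\frac{\mathrm d}{\mathrm dh}\,\frac{G_{n+1}(h)}{(\tau+h)^2}\le\frac{ha_n/\tau+Ce_n}{(\tau+h)^3}.
\]
Since $\int_0^\tau h(\tau+h)^{-3}\de h=1/(8\tau)$ and $\int_0^\tau(\tau+h)^{-3}\de h=3/(8\tau^2)$, we find $\Gamma_{n+1}\le a_n/2+\frac32Ce_n$. This proves \eqref{eq:three}.

\smallskip
\emph{Step 4: summation.} From \eqref{eq:three} we deduce
\begin{equation}\label{eq:telescope}
\Gamma_{n+1}\preceq\frac{a_n}2\preceq\Gamma_n,\qquad\frac{a_n}2-c_n\preceq\Gamma_n-\frac{a_n}2\preceq\Gamma_n-\Gamma_{n+1}.
\end{equation}
Lemma \ref{lem:apriori} gives $b_n\lesssim\tau$, so $e_n\lesssim\sqrt\tau\,b_n$. Since $b_n\preceq4\Gamma_n$, for small $\tau$ we have $b_n\le5\Gamma_n$. Hence
\[
\Gamma_{n+1}\le\frac{a_n}2+\frac{\Gamma_n}4,\qquad\Gamma_{n+1}\le\big(1+C(\tau+\sqrt{\Gamma_n})\big)\Gamma_n .
\]
The first inequality gives $\sqrt{\Gamma_{n+1}}\le\sqrt{a_n}+\frac12\sqrt{\Gamma_n}$. Summing over $1\le n\le T'/\tau$ and using $\sum a_n\lesssim\tau$, we get
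\[
\sum\sqrt{\Gamma_n}\le2\sqrt{\Gamma_1}+2\Big(\frac{T'}\tau\sum a_n\Big)^{1/2}\lesssim1 .
\]
The second inequality now yields $\Gamma_n\lesssim\Gamma_1\lesssim m$. Consequently $a_n\lesssim m$ for $n\ge1$, and $\sum_{n\ge1}e_n\lesssim m$.

By \eqref{eq:smooth} and \eqref{eq:telescope}, the integral of the residual over the step from $x_n$ to $x_{n+1}$ is
\[
\int_0^1\big((1-\vartheta)a_n-D_n\big)\frac{\mathrm d\vartheta}{j_n(\vartheta)}\preceq\frac{a_n}2-c_n\preceq\Gamma_n-\Gamma_{n+1}.
\]
Over a part of this step it is at most $2a_n$. Moreover, by \eqref{eq:nodes} an interval of length $\tau$ meets at most three steps. So the discrete solution $\bar x_{\tau+\cdot}$, which starts from $x_1$, has defect $\lesssim m$. By \eqref{eq:osc} the same holds for $u_{\tau+\cdot}$. Proposition \ref{prop:traj} and \eqref{eq:start} give $c(\bar x_t,u_t)\lesssim m$ for $t\in[\tau,T]$. This proves \eqref{eq:exact}.

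\smallskip
\emph{Step 5: the size of $m$.} Assertion (i) follows from \eqref{eq:lip} and the continuity of $\varphi$. If $x_0$ has finite slope, \eqref{eq:lip} gives $\sqrt{c(x_0,u_t)}\le S\,E_{-\lambda}(t)$ for small $t$, so $m(\tau)=O(\tau^2)$.

Conversely, let $m(\tau)=O(\tau^2)$. By \eqref{eq:osc}, $\varphi(\tau/2)-\varphi(\tau)=O(\tau)$, and a dyadic summation gives $\varphi(0)-\varphi(t)=O(t)$. By \eqref{eq:exp}, $\varphi(t)-\phi(x)\le Kc(x_0,x)/E_\lambda(t)$. The choice $t=\sqrt{c(x_0,x)}$ shows that $x_0$ has finite slope.

Finally, summing \eqref{eq:osc} gives $\varphi(\tau/2)-\varphi(T)\lesssim m(\tau)/\tau^2$. If the lower limit in (iii) vanishes, then $\varphi$ is constant on $[0,T]$ for every $T$. By \eqref{eq:lip}, so is $u$.
\end{proof}

In the setting of \eqref{eq:intro-old} the estimates hold for all times and all step sizes, with explicit constants.

\begin{proposition}[Explicit bounds for symmetric costs]\label{prop:explicit}
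In the setting of Theorem \ref{thm:main}, let $c$ be symmetric and $\lambda_f,\lambda_g\ge0$. Let $u$ be the EVI solution from $x_0$. Every discrete solution from $x_0$ of mesh $\tau$ satisfies
\[
c(x_n,u_{t_n})\le\frac\tau2\big(\phi(x_0)-\phi(x_n)\big),\qquad c(\bar x_t,u_t)\le\tau\big(\phi(x_0)-\inf\phi\big)
\]
for all $n\ge0$ and $t\ge0$. If moreover $f=0$ and the step is constant, then
\[
c(x_n,u_{n\tau})\le\int_0^\tau\big(\phi(x_0)-\phi(u_r)\big)\de r\qquad\forall\,n\ge0 .
\]
\end{proposition}

\begin{proof}
All terms containing $\lambda_f$ or $\lambda_g$ may be dropped. For $s\in[t_n,t_{n+1}]$ we add three inequalities: \eqref{eq:int} on $[t_n,s]$ with $x=x_n$, \eqref{eq:devi} with $x=u_s$, and \eqref{eq:int} on $[s,t_{n+1}]$ with $x=x_{n+1}$. By symmetry,
\[
c(x_{n+1},u_{t_{n+1}})-c(x_n,u_{t_n})\le\frac{s-t_n}{\tau_n}\,a_n+\tau_n\phi(u_s)-\int_{t_n}^{t_{n+1}}\phi(u_r)\de r-D_n .
\]
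The mean of the right-hand side in $s$ is $a_n/2-D_n$. Summing gives the first bound. The second follows from the first and \eqref{eq:int} on $[t_n,t]$ with $x=x_n$. If $f=0$, then $D_n=c_n$ and no error terms arise in Step 3 above. So \eqref{eq:telescope} holds with $\le$ for all $n\ge0$ and $\tau<\bar\tau$, and $c(x_n,u_{n\tau})\le\Gamma_0$.
\end{proof}

\begin{remark}[Localization]\label{rem:local}
In the proofs of Theorem \ref{thm:main} and of \eqref{eq:exact}, conditions \eqref{eq:sym} and (T3) are applied only inside a fixed set $B_{R'}$, except in the derivation of \eqref{eq:lower}. If $\phi$ is bounded below, it is therefore enough to assume them on each $B_R$, with a modulus depending on $R$. This applies to the Kullback--Leibler divergence on the positive probability vectors of $\R^d$. There each $B_R$ lies in a compact convex set of positive vectors, on which the computation of Example \ref{ex:bregman} gives a Lipschitz modulus.
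\end{remark}

\section{Sharpness of the assumptions}\label{sec:sharp}

\subsection{Failure of existence and uniqueness beyond Osgood's condition}\label{sec:osgood}

Both spaces in Theorem \ref{thm:sharp} consist of copies of the real line. The copies move apart according to the nontrivial solution of $r'=\kappa\omega(r)$, $r(0)=0$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: the separation function.} The modulus $\min\{\omega(r),\sqrt r,1\}$ is not Osgood either, so we may assume that $\omega(r)\le\min\{\sqrt r,1\}$. Let $\kappa=1/32$, and define $r(p)$ for $p\ge0$ by $\int_0^{r(p)}\mathrm ds/\omega(s)=\kappa p$. Then $r$ is increasing and $r'=\kappa\omega(r)\le1$. Moreover $r(p)\le p$, $r(p)\le\kappa p\,\omega(p)$, and $2\sqrt{r(p)}\le\kappa p$. Hence
\begin{equation}\label{eq:r}
r(p)^2\le\kappa p^2\omega(p),\qquad r(p)^2\le p^3/32 .
\end{equation}
Define a continuous function on $\R^2$ by
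\[
w(p,q)=r(p)^2\min\{1,2q/p\}\quad\text{if }p,q>0,\qquad w(p,q)=0\quad\text{otherwise}.
\]
We need two properties of $w$. The first is
\begin{equation}\label{eq:w1}
|w(p,q)-w(q,p)|\le e\,\omega(\sqrt e),\qquad e:=\tfrac12(p-q)^2+\min\{w(p,q),w(q,p)\}.
\end{equation}
It suffices to consider $p>q>0$. If $q\ge p/2$, then $e=\frac12(p-q)^2+r(q)^2$, and both $p-q$ and $r(p)\le r(q)+p-q$ are at most $2\sqrt e$. The left-hand side is then
\[
r(p)^2-r(q)^2\le2\kappa\,r(p)\,\omega(r(p))\,(p-q)\le16\kappa\,e\,\omega(\sqrt e).
\]
If $q<p/2$, then $p\le3\sqrt e$, and by \eqref{eq:r} the left-hand side is at most $r(p)^2\le27\kappa\,e\,\omega(\sqrt e)$.

The second property is
\begin{equation}\label{eq:w2}
w(p,q)\le w(p,p_0)+\frac\tau2(p-p_0)^2\qquad\text{if }0<\tau<\tfrac12\text{ and }q=p_0+\tau(1-p_0).
\end{equation}
Indeed, $w(p,q)>w(p,p_0)$ forces $p>0$, $q>\max\{p_0,0\}$, and $p_0<p/2$. Then $p_0>-1$, so $q-p_0<2\tau$. By \eqref{eq:r}, $w(p,\cdot)$ has Lipschitz constant at most $p^2/16$. The increment is thus at most $\tau p^2/8\le\frac\tau2(p-p_0)^2$.

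\smallskip
\emph{Step 2: the spaces.} Points are pairs $(p,k)$ of a real number and a label, and each label carries a number $\eps_k\in[0,1]$.
\begin{itemize}
\item $X_1=(\R\times\N)\cup\{o\}$, where $o=(0,\infty)$, $\eps_k=2^{-k}$, and $\eps_\infty=0$. The topology is induced by the embedding $(p,k)\mapsto(p,\eps_k)\in\R^2$.
\item $X_2$ consists of the lines $\R\times\{1\}$ and $\R\times\{2\}$ glued at $o=(0,1)=(0,2)$, with $\eps_1=\eps_2=0$.
\end{itemize}
For $x=(p,k)$ and $y=(q,l)$ we set $f(x)=\frac12(p-1)^2$, $g=0$, and
\[
c(x,y)=\tfrac12(p-q)^2+W(x,y),\qquad W(x,y)=\begin{cases}0&\text{if }k=l,\\ w(p,q)+V(x,y)&\text{if }k\ne l,\end{cases}
\]
where $V(x,y)=(\max\{\eps_k,\eps_l\}-\max\{p,q\})^+$. On $X_2$ this is well defined, since there $W=0$ whenever $p=0$ or $q=0$. In both spaces $c$ is continuous and satisfies \eqref{eq:diss}. As $V$ is symmetric, \eqref{eq:w1} gives \eqref{eq:sym}.

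In $X_2$ the sublevels of $f$ are compact, and (T1)--(T3) follow from continuity and \eqref{eq:diss}. Consider $X_1$, and suppose that the cost between $(p_\alpha,k_\alpha)$ and $(p,k)$ tends to $0$. Then $p_\alpha\to p$. If $k<\infty$, then $k_\alpha=k$ eventually, because $w(p,p)+(\eps_k-p)^+>0$. If $(p,k)=o$, the term $V$ forces $\eps_{k_\alpha}\to0$. This proves (T1).

Now let $(p_n,k_n)$ be a sequence as in (T3). Then $p_n\to p$ for some $p$, and the sequence converges if $(k_n)$ is eventually constant. Otherwise, let $n\to\infty$ along indices with $k_n\ne k_m$, and then let $m\to\infty$. We get $w(p,p)+\limsup_m(\eps_{k_m}-p)^+=0$. So $p=0$ and $\eps_{k_m}\to0$, and the sequence converges to $o$.

\smallskip
\emph{Step 3: Assumption \ref{ass:main}.} Let $\tau<\bar\tau=1/2$. Since $g=0$, we have $\cP_\tau(y)=\{y\}$, and (2) holds with $\lambda_g=0$. Fix $y=(q,l)$ and let $p_q=(q-\tau)/(1-\tau)$. As a function of $x=(p,j)$, the quantity $c(x,y)-\tau f(x)$ differs by a constant from
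\[
\frac{1-\tau}2(p-p_q)^2+W(x,y).
\]
The infimum of this expression is $0$. It is attained at $(p_q,l)$, except when $y=o\in X_1$, in which case it is approached by $(p_q,j)$ as $j\to\infty$. Therefore, for $x_0=(p_0,k)$,
\[
y\in\cQ_\tau(x_0)\iff q=p_0+\tau(1-p_0)\ \text{ and }\ W(x_0,y)=0 .
\]
Such a point $y$ exists. For $x_0=o\in X_1$ take $l\in\N$ with $\eps_l\le\tau$, and in all other cases take $l=k$. This proves (3).

For $y\in\cQ_\tau(x_0)$ we have $D_\tau(x;x_0,y)=\frac{1-\tau}2(p-p_0)^2+W(x,y)$. So (1) with $\lambda_f=0$ reads
\begin{equation}\label{eq:W}
W(x,y)\le W(x,x_0)+\frac\tau2(p-p_0)^2 .
\end{equation}
This is trivial if $j=l$. Let $j\ne l$.

Suppose first that $l=k$. If $p_0\le1$ then $q\ge p_0$, and if $p_0>1$ then $q>1$ and $V(x,y)=0$. In both cases $V(x,y)\le V(x,x_0)$, and \eqref{eq:W} follows from \eqref{eq:w2}.

Suppose next that $l\ne k$. Then $W(x_0,y)=0$ forces $p_0\le0$ and $q\ge\max\{\eps_k,\eps_l\}$. Thus $w(p,p_0)=0$, and \eqref{eq:w2} gives $w(p,q)\le\frac\tau2(p-p_0)^2$. If $V(x,y)>0$, then $\eps_j>q\ge\max\{\eps_k,\eps_l\}$. Hence $j\ne k$ and $V(x,y)\le V(x,x_0)\le W(x,x_0)$. Again \eqref{eq:W} follows.

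\smallskip
\emph{Step 4: conclusion.} In $X_1$ the connected component of $o$ is $\{o\}$. By Lemma \ref{lem:basic}, an EVI solution from $o$ would be constant, and \eqref{eq:int} would give $\lambda c(x,o)\le f(x)-f(o)$ for all $x$. For $x=(2^{-k},k)$ this reads $\lambda4^{-k}/2\le4^{-k}/2-2^{-k}$, which is false for large $k$.

In $X_2$, both sequences $x_n=(1-(1-\tau)^n,k)$, $k=1,2$, are discrete solutions from $o$. Summing \eqref{eq:devi} gives $c(x,x_n)-c(x,x_i)\le(n-i)\tau(f(x)-f(x_n))$ for $i\le n$. As $c$ and $f$ are continuous, we can let $\tau\downarrow0$. Both curves $u_t=(1-e^{-t},k)$ thus satisfy \eqref{eq:exp} with $\lambda=0$.
\end{proof}

\subsection{The role of smoothness in the explicit step}

Without \eqref{eq:smooth}, the order $\tau$ given by \eqref{eq:error} is the best possible, even for a symmetric cost and a datum of finite slope.

\begin{example}\label{ex:rate}
Let $X=\R^2$ with its usual topology, and let $\kappa=1/64$. For $x=(p,q)$ put $\rho(x)=\min\{1,(q-p)^+\}$. For $x'=(p',q')$ define
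\begin{gather*}
c(x,x')=\tfrac12|x-x'|^2+W\big(|p-p'|,\max\{\rho(x),\rho(x')\}\big),\\
W(\zeta,\rho)=\max\big\{-\zeta^2/4,\ \kappa(\rho^{3/2}\zeta-\rho^2)\big\}.
\end{gather*}
We have $W(0,\rho)=W(\zeta,0)=0$. The cost is symmetric and continuous, and $c(x,x')\ge|x-x'|^2/4$. Let $f(x)=-q$. Let $g$ be $0$ on the diagonal $Z=\{p=q\}$ and $+\infty$ elsewhere. On $Z$ the cost is $(p-p')^2$. We check Assumption \ref{ass:main} with $\bar\tau=1$, $\lambda_f=-1$, and $\lambda_g=0$.

The only minimizer of $c(\cdot,y)-\tau f$ is $y-(0,\tau)$. So $\cQ_\tau(x_0)$ consists of the point $y=x_0+(0,\tau)$. Writing $x_0=(p_0,q_0)$ and $\zeta=|p-p_0|$, we find
\[
D_\tau(x;x_0,y)-c(x,x_0)=W(\zeta,\rho')-W(\zeta,\rho)
\]
for some $\rho,\rho'$ with $0\le\rho'-\rho\le\tau$. Since $\kappa(\frac32\sqrt\rho\,\zeta-2\rho)\le\zeta^2/4$ for all $\rho\ge0$, the right-hand side is at most $\tau\zeta^2/4\le\tau c(x,x_0)$. This is (1).

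Next let $y=(b,b+d)$, $\rho=\rho(y)$, and $x=(b+s,b+s)\in Z$. Then
\[
c(x,y)\ge s^2-sd+\frac{d^2}2+\kappa(\rho^{3/2}s-\rho^2)=(s-s_1)^2+\text{const},\qquad s_1:=\frac{d-\kappa\rho^{3/2}}2 .
\]
Equality holds at $s=s_1$. This is clear if $d\le0$, and if $d>0$ it follows from $s_1\ge\rho/4$, which gives $-s_1^2/4\le-\kappa\rho^2$. Hence $\cP_\tau(y)=\{(b+s_1,b+s_1)\}$, and (2) and (3) hold.

The origin has finite slope. The EVI solution from it is $u_t=(t/2,t/2)$, so $m(\tau)=\tau^2/4$. Both coordinates of the iterate $x_n$ equal $n(\tau-\kappa\tau^{3/2})/2$. Therefore
\[
c(x_n,u_{t_n})=\frac{\kappa^2t_n^2}4\,\tau ,
\]
and the upper bound in \eqref{eq:exact} fails. This example uses $\lambda_f<0$. We do not know whether \eqref{eq:smooth} can be omitted from Theorem \ref{thm:rate} when $\lambda_f,\lambda_g\ge0$.
\end{example}

\end{document}
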